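\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pl}{\partial}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Exact grow-up asymptotics of inhomogeneous\\ semilinear heat equations in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $\pl_tu-\Delta u=\lambda^*e^u-f(x)$ in a smooth bounded domain of $\R^N$ at the extremal parameter, when the extremal solution is unbounded. Grow-up rates were known in the ball, for radial $f$ between $0$ and an explicit threshold, with an error $O(1)$ or $O(\log t)$. We determine the rate with an error $o(1)$, together with the uniform profile of the solution. For $N=10$ this is done for every domain and every $f$. For $N\ge11$ it is done whenever the singularities are isolated and asymptotically radial, which includes every radial $f$ in the ball, and we show that this condition cannot be dropped. Without any condition we prove two-sided bounds for the rate, the upper one being optimal. When the linearized operator is degenerate, the constant term is explicit and independent of the initial value.
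\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^N$, $N\ge10$, be a bounded domain with smooth boundary, and let $f\in\mathrm{Lip}(\overline\Omega)$. We study the problem
\begin{equation}\label{P}
\pl_tu-\Delta u=\lambda e^u-f(x)\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\pl\Omega\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
whose steady states solve
\begin{equation}\label{E}
-\Delta v=\lambda e^v-f(x)\ \text{ in }\Omega,\qquad v=0\ \text{ on }\pl\Omega .
\end{equation}
A solution $v$ of \eqref{E} is \emph{stable} if $\int|\nabla\eta|^2-\lambda e^v\eta^2\,dx\ge0$ for all $\eta\in C^1_c(\Omega)$. Let $\phi_0$ solve \eqref{E} with $\lambda=0$. Then $v-\phi_0$ solves the Gelfand problem with the positive weight $e^{\phi_0}$, which does not affect the classical theory \cite{BCMR,BV,Dup}. We use two facts from that theory.
\begin{enumerate}
\item[(E1)] There is a largest $\lambda^*\in(0,\infty)$ such that \eqref{E} has a classical solution for all $0<\lambda<\lambda^*$. The minimal solutions $v_\lambda\ge\phi_0$ are stable. As $\lambda\uparrow\lambda^*$ they increase to a stable weak solution $v^*\in H^1_0(\Omega)$, the \emph{extremal solution}.
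\item[(E2)] If $V\in H^1_0(\Omega)$ is an unbounded stable weak solution for some $\lambda>0$, then $(\lambda,V)=(\lambda^*,v^*)$. This is needed only for examples.
\end{enumerate}
A solution of \eqref{P} with $\lambda=\lambda^*$ that starts below $v^*$ stays below $v^*$, so it can grow up only if $v^*$ is unbounded. Unless stated otherwise, we therefore assume
\begin{equation}\label{H}
\lambda=\lambda^*,\qquad v^*\notin L^\infty(\Omega),\qquad u_0\in L^\infty(\Omega),\qquad u_0\le v^* .
\end{equation}
We put
\[
P:=\lambda^*e^{v^*},\quad \cL:=-\Delta-P,\quad Q(\eta):=\int_\Omega|\nabla\eta|^2-P\eta^2\,dx,\quad
\mu_1:=\inf_{\eta\in C_c^1(\Omega),\,\norm{\eta}_{L^2}=1}Q(\eta)\ge0 .
\]
We also write $c_N:=2N-4$, and we let $\gamma=\gamma_N\le\gamma_+$ be the roots of $p^2-(N-2)p+c_N=0$. Thus $\gamma_{10}=4$, $\gamma_{11}=3$, and $\gamma_N$ decreases strictly to $2$.

Our aim is to find the asymptotics of $\norm{u(t)}_{L^\infty}$ up to $o(1)$, without symmetry and without a size or sign condition on $f$. We begin with what is known in the ball.

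\subsection{Radial case}
Let $\Omega=B_1$. For $f=0$ one has $v^*=-2\log|x|$ \cite{JL,BV}, and $u$ converges to $v^*$ \cite{PV}. Dold, Galaktionov, Lacey and V\'azquez \cite{DGLV} found the grow-up rate for $N\ge11$. Galaktionov and King \cite{GK} derived it formally for $N=10$.

Kumagai and Oka \cite{KO} introduced an explicit family $f_h$ of radial forcing terms for which the singular steady state has the potential $c_N|x|^{-2}+h$. This state is stable exactly for $h\le H$, with a certain $H>0$. For radial $f$ with $0\le f\le f_H$ and continuous $u_0$ with $\phi_0\le u_0\le v^*$, they obtained the first two rows of the following table for $\norm{u(t)}_{L^\infty}$. The last row, with explicit $C_1$ and $C_2$, was then proved by Kumagai \cite{K}.
\[
\begin{array}{c|c|c}
 & f\not\equiv f_H & f\equiv f_H\\ \hline
N\ge12 & \frac{2\mu_1}{\gamma}t+O(1) & \frac2\gamma\log t+O(1)\\[2pt]
N=11 & \frac{2\mu_1}{3}t+O(1) & \frac23(\log t+\log\log t)+O(1)\\[2pt]
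N=10 & \frac{\mu_1}{2}t+C_1\log t+O(1) & C_2\sqrt t+O(\log t)
\end{array}
\]
These proofs use radial sub- and supersolutions, intersection comparison, and separation properties of radial steady states.

\subsection{General domains}
Our first result needs no information on the singularities of $v^*$.

\begin{thm}\label{thm1}
Assume \eqref{H}. Then $u$ is global, $u(t)\to v^*$ in $L^2(\Omega)$, $\norm{u(t)}_{L^\infty}\to\infty$, and
\[
\frac{4\mu_1}{N-2}\le\liminf_{t\to\infty}\frac{\norm{u(t)}_{L^\infty}}t\le\limsup_{t\to\infty}\frac{\norm{u(t)}_{L^\infty}}t\le\frac{2\mu_1}{\gamma}.
\]
\end{thm}

The ball attains the upper bound in every dimension, and the two bounds agree for $N=10$. To go further, let $\Sigma$ be the set of points of $\overline\Omega$ near which $v^*$ is unbounded, and consider the condition
\begin{equation}\tag{S}\label{S}
\Sigma=\{\xi_1,\dots,\xi_n\}\subset\Omega,\qquad r_i^2P(x)\to c_N\quad\text{as } r_i:=|x-\xi_i|\to0\quad(1\le i\le n).
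\end{equation}

\begin{prop}\label{propS}
Let $v^*$ be unbounded. Then \eqref{S} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $N=10$, with $\Omega$ and $f$ arbitrary;
\item[(ii)] $N\ge10$, $\Omega=B_1$, and $f$ is radial.
\end{enumerate}
\end{prop}

Part (ii) is also contained in \cite[Proposition 1.2]{KO}. For $f=0$, the smallness of $\Sigma$ in (i) belongs to the partial regularity theory of Wang \cite{W}; see \cite{FF} for general nonlinearities. What we need from (i) is the radial asymptotics at every singular point.

We now define the constants in the main theorem. Their existence is proved in Section \ref{sec2} and Appendix \ref{appA}. Let $U=U(|x|)$ solve $\Delta U+c_Ne^U=0$ in $\R^N$ with $U(0)=0$, and set $\Theta(s):=-2s-U(e^s)$. Then $\Theta$ decreases from $\infty$ to $0$. There are $b>0$ and $s_0\in\R$, depending only on $N$, such that as $s\to\infty$
\begin{equation}\label{Thas}
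\Theta(s)=e^{-\gamma s}(b+o(1))\quad(N\ge11),\qquad \Theta(s)=be^{-4s}(s-s_0+o(1))\quad(N=10).
\end{equation}
Under \eqref{S}, there is a unique $\phi_1>0$ with $\norm{\phi_1}_{L^2}=1$ such that, for some $a_i>0$ and $\sigma>0$,
\begin{equation}\label{phi}
\cL\phi_1=\mu_1\phi_1\ \text{ in }\Omega\setminus\Sigma,\qquad\phi_1=0\ \text{ on }\pl\Omega,\qquad \phi_1=a_ir_i^{-\gamma}(1+O(r_i^\sigma))\ \text{ near }\xi_i .
\end{equation}
For $N=10$ we put $A:=|\Sp^9|\sum_ia_i^2$. There is then a unique $G$, orthogonal to $\phi_1$ in $L^2(\Omega)$, such that, for some $\beta_i\in\R$,
\begin{equation}\label{G}
(\cL-\mu_1)G=A\phi_1\ \text{ in }\Omega\setminus\Sigma,\quad G=0\ \text{ on }\pl\Omega,\quad G=a_ir_i^{-4}(\log r_i+\beta_i+O(r_i^\sigma))\ \text{ near }\xi_i .
\end{equation}
Finally, we set
\[
a:=\min_ia_i,\qquad C_*:=\log\frac{c_N}{\lambda^*},\qquad \beta:=s_0+\frac{\sum_ia_i^2(\beta_i+\frac14\log a_i)}{\sum_ia_i^2}\quad(N=10).
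\]

\begin{thm}\label{thm2}
Assume \eqref{H}. If $N\ge11$, assume also \eqref{S}. As $t\to\infty$, the norm $\norm{u(t)}_{L^\infty}$ equals
\begin{enumerate}
\item[(i)] $\dfrac{2\mu_1}{\gamma}t+C(u_0)+o(1)$ \ if $N\ge11$ and $\mu_1>0$;
\item[(ii)] $\dfrac2\gamma\log t+\dfrac2\gamma\log\Big(\dfrac b{2a}\displaystyle\int_\Omega P\phi_1^3\,dx\Big)+C_*+o(1)$ \ if $N\ge12$ and $\mu_1=0$;
\item[(iii)] $\dfrac23(\log t+\log\log t)+\dfrac23\log\Big(\dfrac{3b}{a}|\Sp^{10}|\displaystyle\sum_ia_i^3\Big)+C_*+o(1)$ \ if $N=11$ and $\mu_1=0$;
\item[(iv)] $\dfrac{\mu_1}2t+\Big(\dfrac12+\dfrac{2A}{\mu_1}\Big)\log t+C(u_0)+o(1)$ \ if $N=10$ and $\mu_1>0$;
\item[(v)] $\sqrt{2At}+\dfrac12+2\beta-\dfrac12\log a+C_*+o(1)$ \ if $N=10$ and $\mu_1=0$.
\end{enumerate}
Here $C(u_0)\in\R$ is a constant. Moreover, define $c(t)$ and $\ell_i(t)$ by
\[
c(t):=\int_\Omega(v^*-u(t))\phi_1\,dx,\qquad \Theta(\ell_i(t))=a_ic(t).
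\]
Then $(v^*-u(t))/c(t)\to\phi_1$ in $L^2(\Omega)$, and
\begin{equation}\label{profile}
u(x,t)=v^*(x)-\sum_{i=1}^n\Theta\big(\ell_i(t)+\log r_i\big)+o(1)\quad\text{uniformly in }\Omega .
\end{equation}
\end{thm}

\begin{remark}\,
\begin{enumerate}
\item[(i)] By Proposition \ref{propS}, Theorem \ref{thm2} covers every radial $f$ in the ball for which $v^*$ is unbounded. It contains the table above and reduces each error to a constant plus $o(1)$. In particular, no $\log t$ term occurs in (v). For $N=10$ and $f=f_h$ one finds $A=2/J_1(\sqrt H)^2$, with $J_1$ the Bessel function, in agreement with $C_1$ and $C_2$ in \cite{K}.
\item[(ii)] The case $\mu_1=0$ is not confined to $f_H$. Let $q\ge0$ be smooth on $\overline{B_1}$ and constant on $\pl B_1$, and put $f=q+\Delta\log(c_N+|x|^2q)$. Then \eqref{E} has a singular solution with $\lambda e^V=c_N|x|^{-2}+q$. If $V$ is stable, then $V=v^*$ by (E2), and \eqref{S} holds. A suitable multiple of any such $q\not\equiv0$, radial or not, gives $\mu_1=0$. For singular extremal solutions in deformed balls, see \cite{DD}.
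\item[(iii)] The function $\Theta$ is Lipschitz, and the proof gives each $\ell_i(t)$ up to $o(1)$. Hence, by \eqref{profile}, any two solutions as in Theorem \ref{thm2} satisfy $\norm{u(t+\tau)-\tilde u(t)}_{L^\infty}\to0$ for some $\tau\in\R$. If $\mu_1=0$, one may take $\tau=0$.
\end{enumerate}
\end{remark}

It is natural to ask whether \eqref{S} can also be removed for $N\ge11$. The answer is negative, already for the leading term.

\begin{prop}\label{propEx}
Let $10\le k<N$. There exist $\Omega\subset\R^N$ and $f$ such that $v^*$ is unbounded, $\mu_1>0$, and every solution satisfying \eqref{H} obeys
\[
\lim_{t\to\infty}\frac{\norm{u(t)}_{L^\infty}}t=\frac{2\mu_1}{\gamma_k}<\frac{2\mu_1}{\gamma_N}.
\]
\end{prop}

If an error $O(1)$ is accepted, the assumption $u_0\le v^*$ can be removed for all global solutions except the threshold ones.

\begin{cor}\label{cor}
Let $\lambda=\lambda^*$ and $v^*\notin L^\infty(\Omega)$. Let $u$ and $\tilde u$ be global classical solutions with bounded initial values $u_0\le\tilde u_0$, $u_0\not\equiv\tilde u_0$. Then $u$ satisfies the rate bounds of Theorem \ref{thm1}. Under \eqref{S}, it satisfies (i)--(v) of Theorem \ref{thm2} with $O(1)$ in place of $o(1)$.
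\end{cor}

We do not treat threshold solutions. We also do not determine the exact rate for a general singular set when $N\ge11$ and \eqref{S} fails.

\subsection{Mechanism of the exact asymptotics}
Put $\Phi:=v^*-u$, $g(s):=1-e^{-s}$ and $F(s):=s-g(s)$. Then
\begin{equation}\label{Phi}
\pl_t\Phi-\Delta\Phi=Pg(\Phi),\qquad\text{that is,}\qquad \pl_t\Phi+\cL\Phi=-PF(\Phi).
\end{equation}
The picture of an inner steady profile matched to an outer eigenfunction is due to \cite{DGLV,GK}. The projection of \eqref{Phi} onto $\phi_1$ is the formal computation in \cite{KO}. We make this projection rigorous without constructing global sub- and supersolutions.

The starting point is the bound $|\pl_t\Phi|\le K\Phi$, which turns \eqref{Phi} into an elliptic inequality at each fixed time. Near $\xi_i$, this inequality traps $\Phi$ between two perturbations of the inner profile. Away from $\Sigma$, a Liouville theorem identifies the limit of $\Phi/c$. These two facts suffice to evaluate the nonlinear term to leading order, which settles $N\ge11$.

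For $N=10$ one more order is needed. We project onto $\phi_1+G/\ell$, where $e^{-\ell}$ is the size of the inner region. The two terms of this test function cancel to leading order where $PF(\Phi)$ concentrates. Hence the leading-order profile already yields the second-order dynamics. A corrector with the singularity $r^{-4}\log r$ also appears in the barriers of \cite{K}.

Section \ref{sec2} deals with $v^*$ and $\cL$ and proves Proposition \ref{propS}. Section \ref{sec3} proves Theorem \ref{thm1} and Corollary \ref{cor}. Section \ref{sec4} proves Theorem \ref{thm2} and Proposition \ref{propEx}. Throughout, $C$ and $\kappa$ are positive constants, $d(x):=\mathrm{dist}(x,\pl\Omega)$, $(\cdot,\cdot)$ is the inner product of $L^2(\Omega)$, and $\av{w}_{x,\rho}$ is the mean of $w$ over $B_\rho(x)$. Standard elliptic estimates and Harnack inequalities are taken from \cite{GT}.

\section{Singular solutions of the elliptic equation}\label{sec2}
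\subsection{A priori estimates}
We shall use the identity
\begin{equation}\label{mean}
\rho\frac{d}{d\rho}\av{w}_{x,\rho}=\frac12\big\langle(\rho^2-|\cdot-x|^2)\Delta w\big\rangle_{x,\rho}.
\end{equation}
The first estimate below follows Crandall and Rabinowitz \cite{CR} and Farina \cite{Fa}. Part (ii) is an $\ep$-regularity statement in the spirit of \cite{W}. We give the proof because we need it up to the boundary.

\begin{lem}\label{apriori}
Extend $y:=v^*-\phi_0\ge0$ by zero to $\R^N$. There are $C,M>0$ such that the following hold for $x\in\R^N$ and $0<\rho\le1$.
\begin{enumerate}
\item[(i)] $\av{e^{2y}}_{x,\rho}\le C\rho^{-4}$ and $\av{|\nabla y|}_{x,\rho}\le C\rho^{-1}$. In particular, $\av{y}_{x,\rho}\le-2\log\rho+C$.
\item[(ii)] If $\av{y}_{x,\rho}+2\log\rho\le-M$, then $y(x)\le\av{y}_{x,\rho}+C$.
\item[(iii)] $\Sigma$ is a compact subset of $\Omega$, and $\av{|y+2\log\rho|}_{\xi,\rho}\le C$ for $\xi\in\Sigma$.
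\end{enumerate}
\end{lem}
\begin{proof}
By (E1), it suffices to prove (i) and (ii) for $y=v_\lambda-\phi_0$, uniformly in $\lambda\in[\lambda^*/2,\lambda^*)$. This function solves $-\Delta y=ke^y$ in $\Omega$, where $k=\lambda e^{\phi_0}$.

(i) Let $\chi\in C_c^\infty(\R^N)$. We test the equation with $(e^y-1)\chi^2$ and the stability inequality with $(e^{y/2}-1)\chi$. With all integrals taken over $\Omega$, this gives
\begin{gather*}
\int e^y|\nabla y|^2\chi^2\le2\int ke^{2y}\chi^2+4\int e^y|\nabla\chi|^2,\\
\int ke^y(e^{y/2}-1)^2\chi^2\le\frac38\int e^y|\nabla y|^2\chi^2+3\int e^y|\nabla\chi|^2 .
\end{gather*}
Since $(e^{y/2}-1)^2\ge\frac78e^y-7$, it follows that $\int e^{2y}\chi^2\le C\int e^y(\chi^2+|\nabla\chi|^2)$. Take for $\chi$ the square of a standard cut-off function for $B_\rho(x)$. The Cauchy--Schwarz inequality then gives the first bound.

Consequently $\int_{B_\rho(x)\cap\Omega}e^y\le C\rho^{N-2}$ for all $\rho>0$. Green's representation gives $|\nabla y(z)|\le C\int_\Omega|z-z'|^{1-N}e^{y(z')}dz'$. Splitting into dyadic annuli around $x$ yields the second bound, for all $\rho>0$. The last bound is Jensen's inequality.

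(ii) By (i), $y$ is bounded in BMO. Put $h(\rho):=\av y_{x,\rho}+2\log\rho$. The John--Nirenberg inequality gives $\av{(\rho^2e^y)^p}_{x,\rho}\le Ce^{ph(\rho)}$ for some $p\in(0,1)$. Interpolating with (i), we get $\rho^2\av{e^y}_{x,\rho}\le Ce^{\kappa h(\rho)}$. Since $y\ge0$, its extension satisfies $-\Delta y\le Ce^y$ in $\R^N$ in the sense of distributions. Hence \eqref{mean} gives
\[
\rho h'(\rho)\ge2-Ce^{\kappa h(\rho)} .
\]
Choose $M$ with $Ce^{-\kappa M}\le1$. If $h(\rho)\le-M$, then $h(s)\le-M+\log(s/\rho)$ for $s<\rho$. Therefore $y(x)-\av y_{x,\rho}\le C\int_0^\rho e^{\kappa h(s)}s^{-1}ds\le C$.

(iii) The mean $\av y_{x,\rho}$ is continuous in $x$. By (ii), a point at which $h(\rho)<-M$ for some $\rho\le1$ is therefore not in $\Sigma$. If $x\in\pl\Omega$, then $y$ vanishes on a fixed fraction of $B_\rho(x)$, so the BMO bound gives $\av y_{x,\rho}\le C$. Thus $x\notin\Sigma$. At a point of $\Sigma$ we have $-M\le h\le C$, and the BMO bound gives the last claim.
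\end{proof}

\subsection{Structure of the singularities}
In this subsection we fix a point of $\Sigma$, take it as the origin, and put $r=|x|$. The function $Y:=\log(r^2P/c_N)$ satisfies
\begin{equation}\label{Y}
\Delta Y=c_Nr^{-2}-P+f=-c_Nr^{-2}(e^Y-1)+f,\qquad \av{|Y|}_{0,\rho}\le C\ \text{ for small }\rho,
\end{equation}
by Lemma \ref{apriori} (iii).

\begin{proof}[Proof of Proposition \ref{propS}]
(i) Fix a small $\delta>0$. Let $\chi_\ep$ equal $1$ on $\{\ep\le r\le\delta\}$, vanish outside $\{\ep/2\le r\le2\delta\}$, and satisfy $|D^j\chi_\ep|\le Cr^{-j}$ for $j\le2$. Put $\eta_\ep:=r^{-4}\chi_\ep$. Since $-\Delta r^{-4}=16r^{-6}$, we obtain from \eqref{Y}
\[
Q(\eta_\ep)=\int r^{-8}|\nabla\chi_\ep|^2+\int(16r^{-2}-P)r^{-8}\chi_\ep^2=O(1)+\int Y\Delta(r^{-8}\chi_\ep^2).
\]
As $r^{-8}$ is harmonic, the last integrand is supported in two dyadic annuli and is bounded by $C|Y|r^{-10}$. Hence $Q(\eta_\ep)\le C$, uniformly in $\ep$.

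Let $\psi\in C_c^\infty(\R^{10}\setminus\{0\})$, and put $\psi_\rho:=\rho^{-4}\psi(\cdot/\rho)$ and $Y_\rho:=Y(\rho\,\cdot)$. Then $Q(\psi_\rho)\le\int|\nabla\psi|^2$. If $\chi_\ep=1$ on the support of $\psi_\rho$, the bilinear form of $Q$ satisfies
\[
Q(\eta_\ep,\psi_\rho)=16\int(1-e^{Y_\rho})|z|^{-6}\psi\,dz=:I(\rho).
\]
We claim that $I(\rho)\to0$ as $\rho\to0$. Otherwise there are $\rho_j\to0$ such that the $\psi_{\rho_j}$ have disjoint supports, and the $I(\rho_j)$ have one sign and satisfy $|I(\rho_j)|\ge\kappa$. Put $\Psi:=\sum_{j\le J}\psi_{\rho_j}$. Since $Q\ge0$, the Cauchy--Schwarz inequality gives, for small $\ep$,
\[
\kappa^2J^2\le Q(\eta_\ep,\Psi)^2\le Q(\eta_\ep)Q(\Psi)\le CJ .
\]
This is false for large $J$. Thus $e^{Y_\rho}\to1$ in distributions on $\R^{10}\setminus\{0\}$.

By Lemma \ref{apriori}, $Y_\rho$ is bounded in $W^{1,1}_{\rm loc}$ and $e^{Y_\rho}$ is bounded in $L^2_{\rm loc}$. Any subsequential $L^1_{\rm loc}$-limit $Y_0$ of $Y_\rho$ therefore satisfies $e^{Y_0}=1$. Hence $Y_\rho\to0$ in $L^1_{\rm loc}$. For $\frac12\le|z|\le2$ and $\tau\le\frac14$ we have
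\[
\av y_{\rho z,\rho\tau}+2\log(\rho\tau)\le\av{Y_\rho}_{z,\tau}+2\log\tau+C .
\]
If $\tau$ is fixed small enough, the right-hand side is less than $-M$ for all small $\rho$. By Lemma \ref{apriori} (ii), $Y_\rho\le C$ on this annulus. So $\Delta Y_\rho$ is bounded there, and $Y_\rho\to0$ uniformly on $\{|z|=1\}$. Thus every point of $\Sigma$ is isolated and has the required asymptotics. Being compact, $\Sigma$ is finite.

(ii) Here $y$ is radial and nonincreasing. Hence $\Sigma=\{0\}$, and $Y$ is bounded by Lemma \ref{apriori} (iii). In the variable $s=\log r$, equation \eqref{Y} reads $Y''+(N-2)Y'+c_N(e^Y-1)=e^{2s}f$. So $Y'$ and $Y''$ are bounded, and multiplication by $Y'$ gives $\int_{-\infty}^0(Y')^2ds<\infty$. Every limit of translates of $Y$ as $s\to-\infty$ is thus a constant solution of the autonomous equation, hence zero.
\end{proof}

\begin{lem}\label{holder}
Under \eqref{S}, there is $\theta\in(0,1)$ such that $r_i^2P=c_N+O(r_i^\theta)$ near each $\xi_i$.
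\end{lem}
\begin{proof}
Put $\omega(\rho):=\rho+\sup_{0<r<\rho}|Y|$. It suffices to find $j$ such that $\omega(\rho/j)\le\omega(\rho)/2$ for all $\rho\le1/j$. If there is none, then for all large $j$ we find $\rho_j\le1/j$ and $x_j$ with $|x_j|<\rho_j/j$ and $|Y(x_j)|\ge\omega(\rho_j)/4$. The functions $Y(|x_j|z)/\omega(\rho_j)$ are bounded by $1$ on $\{0<|z|<j\}$. By \eqref{Y}, a subsequence converges locally uniformly to a bounded solution $Z\not\equiv0$ of $\Delta Z+c_N|z|^{-2}Z=0$ in $\R^N\setminus\{0\}$.

The coefficient of a spherical harmonic of degree $l$ in $Z$ solves an Euler equation with exponents given by
\[
p(p+N-2)=l(l+N-2)-c_N .
\]
They are real because $N\ge10$. They are nonzero because $N-1<c_N<2N$. Such an equation has no nontrivial bounded solution on $(0,\infty)$, so $Z\equiv0$. This is a contradiction.
\end{proof}

\subsection{Barriers}
In the rest of this section we assume \eqref{S}. We write $r=r_i$ and $B_\rho=B_\rho(\xi_i)$, and we set $\nu:=\theta/2$.

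\begin{lem}\label{barrier}
For every $K>0$ there is $\delta\in(0,\frac12)$ such that the following hold for $\rho\le\delta$.
\begin{enumerate}
\item[(i)] Let $D$ be $C^2$ in $B_\rho\setminus\{\xi_i\}$ and continuous up to $\pl B_\rho$. Suppose that $D\le Cr^{-\gamma}$, that $D\le0$ on $\pl B_\rho$, and that $\cL D\le KD$ on $\{D>0\}$. Then $D\le0$. The same holds in $B_\rho\setminus B_\ep$ if also $D\le0$ on $\pl B_\ep$.
\item[(ii)] The functions $h_\pm:=r^{-\gamma}(1\mp r^\nu)$ satisfy $\pm\cL h_\pm\ge Kh_\pm+\frac12\nu^2r^{\nu-\gamma-2}$ in $B_\delta\setminus\{\xi_i\}$.
\item[(iii)] Let $\Phi>0$ satisfy $\Phi=O(|\log r|)$ and $|\Delta\Phi+Pg(\Phi)|\le K\Phi$ in $\overline{B_\rho}\setminus\{\xi_i\}$. For $\ell\ge0$ put
\[
Z_\pm^\ell:=\Theta(\ell+\log r\pm r^\nu).
\]
Then each of the inequalities $\Phi\le Z_+^\ell$ and $\Phi\ge Z_-^\ell$ holds in $B_\rho$ if it holds on $\pl B_\rho$.
\end{enumerate}
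\end{lem}
\begin{proof}
For a function $\omega$ of $s=\log r$ we have
\[
(\Delta+c_Nr^{-2})(r^{-\gamma}\omega)=r^{-\gamma-2}\big(\omega''+(\gamma_+-\gamma)\omega'\big).
\]
Together with Lemma \ref{holder}, this gives (ii). It also shows that $h:=r^{-\gamma}|\log r|^{1/2}$ satisfies $(\cL-K)h>0$ for small $r$. If $D$ in (i) were positive somewhere, then $D/h$ would attain a positive interior maximum $m$. At that point $(\cL-K)D\ge m(\cL-K)h>0$, a contradiction. This proves (i).

For (iii), put $k:=c_Ng(\Theta)/|\Theta'|$. Lemma \ref{ode} gives $\Theta''=(N-2-k)|\Theta'|$ and $\frac{N-2}2\le\gamma_+\le k\le N-2$. Evaluating $\Theta'$ and $k$ at $\ell+\log r\pm r^\nu$, we find
\[
r^2\big(\Delta Z_\pm^\ell+Pg(Z^\ell_\pm)\big)=|\Theta'|\big[\mp\nu r^\nu\big(\nu+2k-(N-2)\big)+O(r^\theta)\big],
\]
uniformly in $\ell$. We have $|\Theta'|\ge2g(\Theta)\ge2\Theta/(1+\Theta)$, and $Z^\ell_\pm\le C|\log r|$ because $\ell\ge0$. Hence, for small $r$,
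\[
\pm\big(-\Delta Z^\ell_\pm-Pg(Z^\ell_\pm)\big)\ge\nu^2r^{\nu-2}g(Z_\pm^\ell)\ge KZ^\ell_\pm .
\]
Since $g'\le1$ on $[0,\infty)$, part (i) applies to $D=\Phi-Z_+^\ell$ and to $D=Z_-^\ell-\Phi$.
\end{proof}

\subsection{The linearized operator}
The substitution $\omega=r^\gamma\psi$ used below goes back to \cite{BV,VZ}.

\begin{lem}\label{expand}
Suppose that $\psi=O(r^{-\gamma})$ and $\cL\psi=O(r^{\nu-\gamma-2})$ near $\xi_i$. Then there are $\omega_0\in\R$ and $\sigma\in(0,\nu]$ such that $r^\gamma\psi=\omega_0+O(r^\sigma)$ and $\nabla(r^\gamma\psi)=O(r^{\sigma-1})$.
\end{lem}
\begin{proof}
The bounded function $\omega=r^\gamma\psi$ satisfies $\mathcal A\omega=O(r^{\nu-2})$, where $\mathcal A:=\Delta-2\gamma r^{-1}\pl_r$. We have $\mathcal Ar^\nu\ge\nu^2r^{\nu-2}$ and $\mathcal A\log r\ge0$. Apply the maximum principle to $\pm\omega+Cr^\nu+\ep\log r$ and let $\ep\to0$. This gives $\osc_{B_\rho}\omega\le\osc_{\pl B_\rho}\omega+C\rho^\nu$.

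The Harnack inequality in an annulus around $\pl B_{\rho/2}$, applied to $\sup_{B_\rho}\omega-\omega$ and $\omega-\inf_{B_\rho}\omega$, gives $\osc_{\pl B_{\rho/2}}\omega\le(1-\kappa)\osc_{B_\rho}\omega+C\rho^\nu$. Iteration proves the first claim. The second follows from rescaled gradient estimates.
\end{proof}

\begin{prop}\label{linear}
Assume \eqref{S}.
\begin{enumerate}
\item[(i)] There is a unique $\phi_1>0$ satisfying \eqref{phi} and $\norm{\phi_1}_{L^2}=1$. It is comparable to $d$ near $\pl\Omega$.
\item[(ii)] Let $\zeta$ solve $\pl_t\zeta+(\cL-\mu_1)\zeta=0$ in $(\Omega\setminus\Sigma)\times\R$, with $|\zeta|\le m(t)\phi_1$ for a locally bounded function $m$. Then $(\zeta(t),\phi_1)$ is constant. If $m$ is bounded, then $\zeta$ is a constant multiple of $\phi_1$.
\item[(iii)] If $N=10$, there is a unique $G$ satisfying \eqref{G} and $(G,\phi_1)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
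We use Lemma \ref{barrier} with $K=\mu_1+1$.

(i) Let $(\mu^\ep,\phi^\ep)$ be the principal Dirichlet eigenpair of $\cL$ in $\Omega_\ep:=\Omega\setminus\bigcup_i\overline{B_\ep(\xi_i)}$, with $\phi^\ep>0$ normalized in $L^2$ and extended by zero. The form $Q$ is continuous on $H^1_0(\Omega)$ by Hardy's inequality, and $C_c^1(\Omega\setminus\Sigma)$ is dense there. Hence $\mu^\ep\to\mu_1$.

Elliptic estimates bound $\phi^\ep$ away from $\Sigma$, and Lemma \ref{barrier} (i), (ii) then give $\phi^\ep\le Ch_+$ near $\xi_i$. Since $h_+\in L^2$, a subsequence converges in $L^2$ and in $C^1_{\rm loc}(\overline\Omega\setminus\Sigma)$ to a normalized solution $\phi_1>0$. The same lemma gives $\phi_1\ge\kappa h_-$ near $\xi_i$, so Lemma \ref{expand} yields \eqref{phi} with $a_i>0$. The behavior near $\pl\Omega$ follows from Hopf's lemma, and uniqueness follows from (ii).

(ii) The function $q:=\zeta/\phi_1$ solves $\phi_1^2\pl_tq=\mathrm{div}(\phi_1^2\nabla q)$. There are Lipschitz functions $0\le\chi_j\le1$, compactly supported in $\Omega\setminus\Sigma$, such that $\chi_j\to1$ pointwise and $\int\phi_1^2|\nabla\chi_j|^2\to0$. Indeed, take linear cut-offs at $\pl\Omega$, where $\phi_1\le Cd$, and logarithmic cut-offs at $\xi_i$, using $2\gamma\le N-2$.

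Testing with $q\chi_j^2$ shows that $\int\phi_1^2|\nabla q|^2$ is locally integrable in time. Testing with $\chi_j$ then shows that $\bar q:=\int\phi_1^2q$ is constant. Testing with $(q-\bar q)\chi_j^2$ gives
\[
\frac12\frac d{dt}\int\phi_1^2(q-\bar q)^2=-\int\phi_1^2|\nabla q|^2 .
\]
If $q$ is bounded, there are therefore $t_j\to-\infty$ with $\int\phi_1^2|\nabla q(t_j)|^2\to0$. As $\Omega\setminus\Sigma$ is connected, the Poincar\'e inequality on compact subsets and dominated convergence give $\int\phi_1^2(q(t_j)-\bar q)^2\to0$. This integral is nonincreasing in $t$, so $q\equiv\bar q$.

(iii) Let $G_0$ be smooth outside $\Sigma$, zero near $\pl\Omega$, and equal to $a_ir_i^{-4}\log r_i$ near $\xi_i$. Then $R:=(\cL-\mu_1)G_0=O(r_i^{\nu-6})$ near $\xi_i$. Green's formula and Lemma \ref{expand} give
\[
\int_\Omega R\phi_1=\lim_{\rho\to0}\sum_i\int_{\pl B_\rho(\xi_i)}\phi_1^2\,\pl_r(G_0/\phi_1)=|\Sp^9|\sum_ia_i^2=A .
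\]
By the Fredholm alternative, there is $w_\ep$ such that
\[
(\cL-\mu^\ep)w_\ep=\Big(\int R\phi^\ep\Big)\phi^\ep-R\ \text{ in }\Omega_\ep,\qquad w_\ep=0\ \text{ on }\pl\Omega_\ep,\qquad(w_\ep,\phi^\ep)=0 .
\]
Elliptic estimates and the barrier $h_+$ give $|w_\ep|\le C(1+\norm{w_\ep}_{L^2})\phi_1$. If $\norm{w_\ep}_{L^2}$ were unbounded, then $w_\ep/\norm{w_\ep}_{L^2}$ would subconverge to some $\psi\not\equiv0$ with $(\cL-\mu_1)\psi=0$, $|\psi|\le C\phi_1$ and $(\psi,\phi_1)=0$. This contradicts (ii).

So $w_\ep$ subconverges to a solution of $(\cL-\mu_1)w=A\phi_1-R$ with $|w|\le C\phi_1$ and $(w,\phi_1)=0$. By Lemma \ref{expand}, $G:=G_0+w-(G_0,\phi_1)\phi_1$ has the required properties. Uniqueness follows from (ii).
\end{proof}

\section{Parabolic problem}\label{sec3}
In this section we assume \eqref{H} but not \eqref{S}. Let $T\le\infty$ be the maximal existence time, and put $\alpha(t):=\max u(\cdot,t)$. Since $\pl_tu-\Delta u\ge-f$, we have $u\ge-C$ on $\Omega\times(0,T)$.

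\begin{lem}\label{time}
Fix $t_0\in(0,T)$. Then $\Phi(t_0)\ge\kappa d$, and there is $K>0$ such that
\begin{equation}\label{ell}
|\pl_t\Phi|=|\Delta\Phi+Pg(\Phi)|\le K\Phi\quad\text{in }\Omega\times[t_0,T).
\end{equation}
\end{lem}
\begin{proof}
By convexity, $\pl_t\Phi-\Delta\Phi=\lambda^*(e^{v^*}-e^u)\ge\lambda^*e^u\Phi$. The coefficient $\lambda^*e^u$ is bounded on compact subintervals of $[0,T)$, so the weak maximum principle gives $\Phi\ge0$. Hence $\Phi$ is a supersolution of the heat equation. Also $\Phi(0)\not\equiv0$, because $v^*$ is unbounded. Thus $\Phi(t_0)\ge\kappa d$.

The function $w=\pl_tu$ solves $\pl_tw-\Delta w=\lambda^*e^uw$ with zero boundary values, and $|w(t_0)|\le Cd\le K\Phi(t_0)$. Comparison of $\pm w$ with $K\Phi$ proves \eqref{ell}.
\end{proof}

The next lemma explains the exponent $\gamma$ in an arbitrary domain. It is analogous to growth estimates for positive Jacobi fields on minimal hypersurfaces; compare \cite{Si}.

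\begin{lem}\label{key}
There are a compact set $E\subset\Omega$ and $C>0$ such that, whenever $t\ge t_0$ and $\alpha(t)\ge C$,
\[
\frac\gamma2\alpha(t)-C\sqrt{\alpha(t)}\le-\log\inf_E\Phi(t).
\]
\end{lem}
\begin{proof}
Let $x_t$ be a maximum point of $u(t)$. By Lemma \ref{apriori} (iii), there is $\delta\in(0,1)$ such that $d(x_t)\ge2\delta$ whenever $\alpha$ is large. Put $E:=\{d\ge\delta\}$, $\ell:=\alpha/2$ and $\ep:=e^{-\ell}$. All balls and means below are centered at $x_t$, and $r=|x-x_t|$.

By \eqref{ell}, $|\pl_tu|\le C(1+y)$, so $-\Delta u\le C(e^\alpha+y)$. From \eqref{mean} and Lemma \ref{apriori} (i) we get
\begin{equation}\label{k1}
\av u_\ep\ge\alpha-C,\qquad\av\Phi_\ep\le C,\qquad\av u_\delta\le C .
\end{equation}
Let $\Gamma\in C^{1,1}(\R^N)$ be the radial function, supported in $\overline{B_\delta}$, with $-\Delta\Gamma=1_{B_\ep}/|B_\ep|-1_{B_\delta}/|B_\delta|$. Explicitly,
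\[
-|\Sp^{N-1}|\,\Gamma'(r)=r^{1-N}\big(\min\{1,r/\ep\}^N-(r/\delta)^N\big)\quad\text{for }r<\delta .
\]
Thus $0<\Gamma\le Cr^{2-N}$ in $B_\delta$, $\Gamma$ vanishes quadratically on $\pl B_\delta$, and
\[
\int|\nabla\Gamma|^2/\Gamma=(N-2)\ell+O(1).
\]
Put $\psi:=\log\Phi$ and $X:=\int\nabla\Gamma\cdot\nabla\psi=\av\psi_\ep-\av\psi_\delta$. We test the inequality $-\Delta\Phi\ge(\lambda^*e^u-K)\Phi$ with $\Gamma/\Phi$, and we insert $\lambda^*e^u=-\Delta u+f+\pl_tu$. Since $\int\Gamma(1+y)\le C$ by Lemma \ref{apriori} (i), we obtain
\[
X\ge\int\Gamma|\nabla\psi|^2+\av u_\ep-\av u_\delta-C\ge\frac{X^2}{(N-2)\ell+C}+2\ell-C .
\]
The second step uses the Cauchy--Schwarz inequality and \eqref{k1}. So $p:=X/\ell$ is bounded and satisfies
\[
(p-\gamma)(p-\gamma_+)=p^2-(N-2)p+c_N\le C/\ell .
\]
Hence $X\ge\gamma\ell-C\sqrt\ell$. On the other hand, Jensen's inequality and \eqref{k1} give $X\le C-\log\inf_E\Phi$.
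\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{time}, $\Phi(t)\ge\kappa e^{-K(t-t_0)}d$. So Lemma \ref{key} bounds $\alpha$ on bounded time intervals, and $T=\infty$.

Since $\Phi(t)\in H^1_0(\Omega)$, equation \eqref{Phi} gives
\begin{equation}\label{energy}
-\frac12\frac d{dt}\norm\Phi_{L^2}^2=Q(\Phi)+\int PF(\Phi)\Phi\ge\mu_1\norm\Phi_{L^2}^2+\int PF(\Phi)\Phi .
\end{equation}
Thus $\norm\Phi_{L^2}$ is nonincreasing and at most $Ce^{-\mu_1t}$. Moreover, $\Phi(t_j)\to0$ a.e.\ along some sequence $t_j\to\infty$. As $0\le\Phi\le v^*+C$, it follows that $\Phi(t)\to0$ in $L^2$. Since $v^*$ is unbounded, $\alpha(t)\to\infty$. In particular, $\norm{u(t)}_{L^\infty}=\alpha(t)$ for large $t$.

For the lower bound, fix $\xi\in\Sigma$. By Lemma \ref{apriori} (iii), there is $C_0$ such that $v^*\ge-2\log\rho-C_0$ on at least half of $B_\rho(\xi)$, for all small $\rho$. Choose $\rho$ with $-2\log\rho=\alpha(t)+C_0+1$. On that half we have $\Phi\ge1$ and $P\ge\kappa\rho^{-2}$. By \eqref{energy} and \eqref{ell},
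\[
\kappa\rho^{N-2}\le\int PF(\Phi)\Phi\le K\norm\Phi_{L^2}^2\le Ce^{-2\mu_1t}.
\]
Hence $\alpha(t)\ge\frac{4\mu_1}{N-2}t-C$.

For the upper bound, let $\eta\in C_c^1(\Omega)$ with $\norm\eta_{L^2}=1$. Testing \eqref{Phi} with $\eta^2/\Phi$ gives
\[
\frac d{dt}\int\eta^2\log\Phi\ge-\int|\nabla\eta|^2+\int P\frac{g(\Phi)}\Phi\eta^2 ,
\]
and the right-hand side tends to $-Q(\eta)$ by dominated convergence. By Jensen's inequality, $\int\eta^2\Phi\ge e^{-(Q(\eta)+o(1))t}$. Since $-\Delta\Phi+K\Phi\ge0$, the weak Harnack inequality gives $\int\eta^2\Phi\le C(\eta,E)\inf_E\Phi$ for every compact $E\subset\Omega$. Taking the infimum over $\eta$, we obtain
\begin{equation}\label{lower}
\liminf_{t\to\infty}\frac1t\log\inf_E\Phi(t)\ge-\mu_1 .
\end{equation}
Lemma \ref{key} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use a variant of the concave truncation of \cite{BCMR}. Let $\underline u$ be the solution with initial value $\min\{u_0,v^*\}$. It satisfies \eqref{H}, and $\underline u\le u\le\tilde u$. At $t=1$ we have $\tilde u-u\ge\kappa d$ and $\tilde u-\underline u\le Cd$. So there is $\tau\in(0,1)$ such that, at $t=1$,
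\[
u\le\overline u:=-\log\big(\tau e^{-\underline u}+(1-\tau)e^{-\tilde u}\big).
\]
In terms of $z=e^{-u}$, the equation reads $\pl_tz-\Delta z=-\lambda^*+fz-|\nabla z|^2/z$. The function $|\nabla z|^2/z$ is jointly convex in $(z,\nabla z)$, so $\overline u$ is a supersolution of \eqref{P}. Hence $\underline u\le u\le\overline u\le\underline u-\log\tau$ for $t\ge1$. It remains to apply Theorems \ref{thm1} and \ref{thm2} to $\underline u$.
\end{proof}

\section{Grow-up rate}\label{sec4}
In Subsections \ref{ss1}--\ref{ss3} we assume \eqref{H} and \eqref{S}. For $N=10$, the latter holds by Proposition \ref{propS}. We take $K$ from Lemma \ref{time}, the corresponding $\delta$ from Lemma \ref{barrier}, and $\sigma\le\nu$ in \eqref{phi} and \eqref{G}. By Section \ref{sec3}, $c(t)=(\Phi(t),\phi_1)$ satisfies $c>0$, $c\to0$ and $|c'|\le Kc$. In particular, $\ell_i(t)\to\infty$.

\subsection{Inner-outer matching}\label{ss1}
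\begin{prop}\label{match}
Put $\Theta_i:=\Theta(\ell_i(t)+\log r_i)$.
\begin{enumerate}
\item[(i)] $\Phi\le Cc(t)\phi_1$ in $\Omega$ for large $t$.
\item[(ii)] $\Phi(t)/c(t)\to\phi_1$ in $L^2(\Omega)$ and locally uniformly in $\Omega\setminus\Sigma$.
\item[(iii)] There is $C>0$ such that, for every small $\rho>0$ and all $t\ge T(\rho)$,
\[
|\Phi-\Theta_i|\le C\rho^\sigma\min\{1,\Theta_i\}\quad\text{in }B_\rho(\xi_i).
\]
\end{enumerate}
\end{prop}
\begin{proof}
(i) Outside $\bigcup_iB_{\delta/2}(\xi_i)$ we have $|\Delta\Phi|\le C\Phi$ by \eqref{ell}. H\"older's inequality gives
\[
\int\Phi^{1/3}\le c^{1/3}\Big(\int\phi_1^{-1/2}\Big)^{2/3}\le Cc^{1/3}.
\]
By the local maximum principle, in the interior and at the boundary \cite[Theorems 9.20 and 9.26]{GT}, we get $\Phi\le Cc$ outside $\bigcup_iB_{3\delta/4}(\xi_i)$. The boundary gradient estimate then gives (i) outside $\bigcup_iB_\delta(\xi_i)$.

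Choose $\ell$ so that $Z_+^\ell=\max_{\pl B_\delta(\xi_i)}\Phi$ on $\pl B_\delta(\xi_i)$. For large $t$ we have $\ell\ge0$, so Lemma \ref{barrier} (iii) gives $\Phi\le Z_+^\ell$ in $B_\delta(\xi_i)$. By Lemma \ref{ode}, $e^{\gamma s}\Theta(s)$ is nondecreasing. Hence $Z^\ell_+\le Cc\,r_i^{-\gamma}$ there.

(ii) Let $t_j\to\infty$ and $\zeta_j(x,s):=e^{\mu_1s}\Phi(x,t_j+s)/c(t_j)$. Then
\[
0<\zeta_j(s)\le C(\zeta_j(s),\phi_1)\phi_1,\qquad(\zeta_j(s),\phi_1)\le e^{(K+\mu_1)|s|},\qquad(\zeta_j(0),\phi_1)=1 .
\]
By (i), $g(\Phi)/\Phi\to1$ locally uniformly in $\Omega\setminus\Sigma$. By parabolic estimates, a subsequence of $\zeta_j$ converges locally uniformly to a solution $\zeta$ of $\pl_s\zeta+(\cL-\mu_1)\zeta=0$ on $(\Omega\setminus\Sigma)\times\R$. By dominated convergence, $\zeta_j(s)\to\zeta(s)$ in $L^2$, and $\zeta$ inherits the three displayed properties, with $\zeta\ge0$. Proposition \ref{linear} (ii) gives first $(\zeta(s),\phi_1)\equiv1$, hence $\zeta\le C\phi_1$, and then $\zeta=\phi_1$.

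(iii) Fix a small $\rho$. By (ii) and \eqref{phi}, $\Phi=a_ic\rho^{-\gamma}(1+O(\rho^\sigma))$ on $\pl B_\rho(\xi_i)$ for large $t$. By \eqref{Thas}, $\Theta(\ell_i+s)/(a_ic)\to e^{-\gamma s}$ for each fixed $s$. So, with $C$ independent of $\rho$ and for $t\ge T(\rho)$,
\[
Z_-^{\ell_i+C\rho^\sigma}\le\Phi\le Z_+^{\ell_i-C\rho^\sigma}\quad\text{on }\pl B_\rho(\xi_i).
\]
Lemma \ref{barrier} (iii) extends these inequalities to $B_\rho(\xi_i)$. Since $|\Theta'|\le\gamma\min\{1,\Theta\}$, the claim follows.
\end{proof}

Outside $\bigcup_iB_\rho(\xi_i)$ both $\Phi$ and $\sum_i\Theta_i$ tend to zero uniformly, and $\Theta_j\to0$ uniformly in $B_\rho(\xi_i)$ for $j\ne i$. Hence Proposition \ref{match} proves \eqref{profile} and the $L^2$ statement of Theorem \ref{thm2}. Moreover, in $B_\rho(\xi_i)$ we have
\[
u=C_*-2\log r_i-\Theta_i+O(\rho^\sigma)=C_*+2\ell_i+U(e^{\ell_i}r_i)+O(\rho^\sigma).
\]
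Since $\max U=U(0)=0$, letting $t\to\infty$ and then $\rho\to0$ gives
\begin{equation}\label{height}
\norm{u(t)}_{L^\infty}=2\max_i\ell_i(t)+C_*+o(1).
\end{equation}
Because $sF'(s)\le2F(s)$ for $s\ge0$, Proposition \ref{match} (iii) and Lemma \ref{holder} also give
\begin{equation}\label{source}
PF(\Phi)=(1+O(\rho^\sigma))\,c_Nr_i^{-2}F(\Theta_i)\quad\text{in }B_\rho(\xi_i)\text{ for }t\ge T(\rho).
\end{equation}

We now multiply \eqref{Phi} by $\phi_1$, or by $G$ if $N=10$, and apply Green's formula in $\Omega_\ep$. For fixed $t$ we have $\Phi=O(|\log r_i|)$ and $\nabla\Phi=O(r_i^{-1})$. So the boundary terms on $\pl B_\ep(\xi_i)$ are $O(\ep^{N-2-\gamma}|\log\ep|^2)$ and vanish in the limit. With $c_1(t):=(\Phi(t),G)$, we obtain
\begin{align}
c'+\mu_1c&=-\cN,\qquad\cN:=\int_\Omega PF(\Phi)\phi_1,\label{c}\\
c_1'+\mu_1c_1&=-Ac-\int_\Omega PF(\Phi)G\qquad(N=10).\label{c1}
\end{align}

\subsection{Proof of Theorem \ref{thm2} ($\boldsymbol{N\ge11}$)}
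By \eqref{Thas} and \eqref{height},
\begin{equation}\label{height11}
\norm{u(t)}_{L^\infty}=\frac2\gamma\log\frac b{a\,c(t)}+C_*+o(1).
\end{equation}
Note that $3\gamma=N-2$ for $N=11$, and $3\gamma<N-2$ for $N\ge12$.

(i) Let $\mu_1>0$. We have $F(s)\le s^{3/2}$ and $\int P\phi_1^{5/2}<\infty$. So Proposition \ref{match} (i) gives $0\le\cN\le Cc^{3/2}$. Since $c\le Ce^{-\mu_1t}$, equation \eqref{c} shows that $(\log c+\mu_1t)'$ is integrable at infinity. Thus $e^{\mu_1t}c(t)$ has a positive limit, and \eqref{height11} gives (i).

(ii) Let $\mu_1=0$ and $N\ge12$. Now $\Lambda:=\frac12\int P\phi_1^3$ is finite. We have $F(s)\le s^2/2$, and $F(s)\sim s^2/2$ as $s\to0$. Proposition \ref{match} (i), (ii) and dominated convergence give $\cN/c^2\to\Lambda$. Hence $(1/c)'\to\Lambda$, so $1/c\sim\Lambda t$. This gives (ii).

(iii) Let $\mu_1=0$ and $N=11$. For fixed $\rho$, the region outside $\bigcup_iB_\rho(\xi_i)$ contributes $O(c^2)$ to $\cN$. By \eqref{source}, the ball $B_\rho(\xi_i)$ contributes
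\[
(1+O(\rho^\sigma))\,18|\Sp^{10}|a_ie^{-6\ell_i}\int_{-\infty}^{\ell_i+\log\rho}e^{6s}F(\Theta(s))\,ds .
\]
By \eqref{Thas}, the integrand tends to $b^2/2$ as $s\to\infty$. Also $be^{-3\ell_i}\sim a_ic$ and $\ell_i\sim\frac13\log(1/c)$. Letting $t\to\infty$ and then $\rho\to0$, we find
\[
\cN\sim\Lambda c^2\log(1/c),\qquad\Lambda:=3|\Sp^{10}|\sum_ia_i^3 .
\]
Thus $z:=1/c$ satisfies $(z/\log z)'\to\Lambda$, so $z\sim\Lambda t\log t$. This gives (iii).\qed

\subsection{Proof of Theorem \ref{thm2} ($\boldsymbol{N=10}$)}\label{ss3}
Define $\ell(t)$ by $\Theta(\ell)=c$. Since $|c'|\le Kc$, the derivative $\ell'$ is bounded. By \eqref{Thas} and \eqref{height},
\begin{gather}
\ell-\ell_i\to\tfrac14\log a_i,\qquad be^{-4\ell_i}\sim a_ic/\ell,\label{li}\\
\norm{u(t)}_{L^\infty}=2\ell-\tfrac12\log a+C_*+o(1).\label{height10}
\end{gather}
The main step is the estimate
\begin{equation}\label{J}
J:=\int_\Omega PF(\Phi)(G+\ell\phi_1)=(A\beta+o(1))\frac c\ell .
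\end{equation}
For fixed $\rho$, the region outside $\bigcup_iB_\rho(\xi_i)$ contributes $O(\ell c^2)=o(c/\ell)$. In $B_\rho(\xi_i)$ we use the variable $s=\ell_i+\log r_i$. By \eqref{phi} and \eqref{G},
\[
r_i^4(G+\ell\phi_1)=a_i\big(s+\ell-\ell_i+\beta_i\big)+O\big(\ell e^{-\sigma\ell_i}e^{\sigma s}\big).
\]
By Lemma \ref{ode}, the function $(1+|s|+e^{\sigma s})e^{4s}F(\Theta(s))$ is integrable on $\R$. Hence \eqref{source}, \eqref{li} and \eqref{moments} show that $B_\rho(\xi_i)$ contributes
\begin{align*}
&|\Sp^9|a_ie^{-4\ell_i}\Big[16\int_\R\big(s+\tfrac14\log a_i+\beta_i\big)e^{4s}F(\Theta)\,ds+O(\rho^\sigma)+o(1)\Big]\\
&\qquad=|\Sp^9|a_i^2\,\frac c\ell\,\big[s_0+\tfrac14\log a_i+\beta_i+O(\rho^\sigma)+o(1)\big].
\end{align*}
Summing over $i$, and letting $t\to\infty$ and then $\rho\to0$, we obtain \eqref{J}.

Now put $\tilde c:=c+c_1/\ell$. Since $G\in L^2$ and $(G,\phi_1)=0$, Proposition \ref{match} (ii) gives $c_1=o(c)$. Hence $\tilde c=c\,(1+o(1/\ell))$. By \eqref{c}, \eqref{c1} and \eqref{J},
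\[
\tilde c\,'=-\mu_1\tilde c-\frac{Ac+J}\ell-\frac{\ell'c_1}{\ell^2}=-\Big(\mu_1+\frac A\ell+\frac{A\beta+o(1)}{\ell^2}\Big)\tilde c .
\]
For large $t$, define $L(t)$ by $\Theta(L)=\tilde c$. Then $L=\ell+o(1/\ell)$. By Lemma \ref{ode}, $-\Theta'(s)/\Theta(s)=4-s^{-1}+O(s^{-2})$ as $s\to\infty$. Therefore
\begin{equation}\label{L}
\Big(4-\frac1L+O(L^{-2})\Big)L'=\mu_1+\frac AL+\frac{A\beta+o(1)}{L^2}.
\end{equation}

(iv) If $\mu_1>0$, then \eqref{L} reads
\[
L'=\frac{\mu_1}4+\Big(\frac A4+\frac{\mu_1}{16}\Big)\frac1L+O(L^{-2}).
\]
This gives first $L\sim\mu_1t/4$, and then $L=\mu_1t/4+O(\log t)$. Substituting once more, we get
\[
L'=\frac{\mu_1}4+\Big(\frac A{\mu_1}+\frac14\Big)\frac1t+O(t^{-2}\log t).
\]
The remainder is integrable, so \eqref{height10} gives (iv).

(v) If $\mu_1=0$, then \eqref{L} reads $(4L-1-4\beta+o(1))L'=A$. In particular, $L'>0$ for large $t$. Integration gives $2L^2-(1+4\beta)L+o(L)=At$, that is,
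\[
L=\sqrt{At/2}+\tfrac14+\beta+o(1).
\]
Together with \eqref{height10}, this gives (v).\qed

\subsection{Proof of Proposition \ref{propEx}}
Write $x=(x',x'')\in\R^{N-k+1}\times\R^{k-1}$, and put $z:=(|x'|-1,x'')\in\R^k$ and $r:=|z|$. The set $\{r=0\}$ is a sphere of codimension $k$. On functions of $z$ we have $\Delta=\Delta_z+\frac{N-k}{1+z_1}\pl_{z_1}$.

Let $c_k=2k-4$ and $W:=\log(c_kr^{-2})+Y$, where $Y=Y_1+Y_2$ and $Y_j$ is a homogeneous polynomial of degree $j$ in $z$. Then
\[
r^2(\Delta W+e^W)=r^2\Delta Y+c_k(e^Y-1)-\frac{2(N-k)z_1}{1+z_1},
\]
which is smooth in $z$ near $0$. The operator $r^2\Delta_z+c_k$ is invertible on homogeneous polynomials of degree $1$ and $2$, because its eigenvalues there are $c_k$ and $c_k+2k$. So we can choose $Y_1$, and then $Y_2$, such that the right-hand side is $O(r^3)$. With this choice, $\Delta W+e^W$ is Lipschitz near $\{r=0\}$.

Let $\chi\in C_c^\infty([0,1))$ satisfy $0\le\chi\le1$ and equal $1$ near $0$. For small $R>0$ we set
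\[
\Omega:=\{r<R\},\quad\lambda:=c_kR^{-2},\quad V:=-2\log(r/R)+\chi(r/R)Y,\quad f:=\Delta V+\lambda e^V .
\]
Then $f\in\mathrm{Lip}(\overline\Omega)$, and $V\in H^1_0(\Omega)$ is a weak solution of \eqref{E}. Moreover, $\lambda e^V=c_kr^{-2}+O(r^{-1})$, uniformly in $R$.

On functions of $r$, the operator $\Delta$ differs from the radial Laplacian of $\R^k$ by $O(1)\pl_r$. This term is absorbed by the errors in the proof of Lemma \ref{barrier}. That lemma therefore holds in the tubes $\{r<\rho\}$, with $\theta=1$ and with $\gamma_k$ and the profile $\Theta_k$ of dimension $k$. In particular, $(-\Delta-\lambda e^V)h_+\ge h_+$ in $\Omega\setminus\{r=0\}$ if $R$ is small. Since $\{r=0\}$ has zero capacity, it follows that $\int|\nabla\eta|^2-\lambda e^V\eta^2\ge\int\eta^2$ for all $\eta\in C^1_c(\Omega)$. By (E2), $(\lambda,V)=(\lambda^*,v^*)$, and $\mu_1\ge1$.

Now let $u$ satisfy \eqref{H}, and fix a small $\rho>0$. By \eqref{ell} and elliptic estimates, $\Phi\le C\norm\Phi_{L^2}\le Ce^{-\mu_1t}$ on $\{r=\rho\}$. By \eqref{lower}, $\Phi\ge e^{-(\mu_1+o(1))t}$ there. Lemma \ref{barrier} (iii) and \eqref{Thas} give functions $\ell^\pm(t)=(\mu_1/\gamma_k+o(1))t$ such that
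\[
\Theta_k(\ell^++\log r)\le\Phi\le\Theta_k(\ell^-+\log r)\quad\text{in }\{r<\rho\}.
\]
Since $\sup_{r<\rho}\big(V-\Theta_k(\ell+\log r)\big)=2\ell+O(1)$, we conclude that $\norm{u(t)}_{L^\infty}/t\to2\mu_1/\gamma_k$.\qed

\appendix
\section{The inner profile}\label{appA}
The leading terms in \eqref{Thas} are classical; see \cite{JL,DGLV}. We include a proof in the form used above.

\begin{lem}\label{ode}
The function $\Theta$ is a decreasing bijection from $\R$ onto $(0,\infty)$, and
\[
\Theta''+(N-2)\Theta'+c_Ng(\Theta)=0,\qquad 2g(\Theta)\le-\Theta'\le\gamma g(\Theta).
\]
It satisfies \eqref{Thas}. If $N=10$, then $e^{4s}\Theta=b(s-s_0)+O(e^{-s})$ and $(e^{4s}\Theta)'=b+O(e^{-s})$ as $s\to\infty$, where
\begin{equation}\label{moments}
b=16\int_\R e^{4s}F(\Theta)\,ds,\qquad bs_0=16\int_\R se^{4s}F(\Theta)\,ds .
\end{equation}
\end{lem}
\begin{proof}
The equation follows from that of $U$. As $s\to-\infty$ we have $\Theta=-2s+o(1)$ and $\Theta'\to-2$. As long as $\Theta>0$, the function $p:=-\Theta'/g(\Theta)$ satisfies
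\[
p'=p^2e^{-\Theta}-(N-2)p+c_N=(\gamma-p)(\gamma_+-p)-p^2g(\Theta),\qquad p(-\infty)=2<\gamma .
\]
The first form shows that $e^{(N-2)s}(p-2)$ is increasing, so $p>2$. The second shows that $p$ cannot reach $\gamma$. Hence $\Theta$ stays positive and decreases to $0$. The second form then gives $p\to\gamma$ as $s\to\infty$.

Consequently, $F(\Theta)=O(e^{-(2\gamma-\ep)s})$ as $s\to\infty$ for every $\ep>0$. The equation can be written as
\[
\big[e^{\gamma s}(\Theta'+\gamma_+\Theta)\big]'=c_Ne^{\gamma s}F(\Theta).
\]
If $N\ge11$, then $\Theta'+\gamma_+\Theta\sim(\gamma_+-\gamma)\Theta$. This gives \eqref{Thas} with $b=\frac{c_N}{\gamma_+-\gamma}\int_\R e^{\gamma s}F(\Theta)\,ds$. If $N=10$, the equation is $(e^{4s}\Theta)''=16e^{4s}F(\Theta)$, and we integrate it twice from $-\infty$.
\end{proof}

\section{List of symbols}
\begin{tabular}{|c|l|}
\hline
$P$, $\cL$, $\mu_1$ & $\lambda^*e^{v^*}$, $-\Delta-P$, and the bottom of the spectrum of $\cL$\\
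$c_N$, $\gamma$, $\gamma_+$ & $2N-4$, and the roots $\gamma\le\gamma_+$ of $p^2-(N-2)p+c_N$\\
$\Sigma$, $\xi_i$, $r_i$ & singular set of $v^*$, its points, and $|x-\xi_i|$\\
$\Theta$, $b$, $s_0$ & inner profile and its constants, see \eqref{Thas}\\
$\phi_1$, $a_i$, $a$ & first eigenfunction, its coefficients in \eqref{phi}, and $\min_ia_i$\\
$G$, $A$, $\beta_i$ & corrector for $N=10$ and its constants, see \eqref{G}\\
$\Phi$, $c$, $\ell_i$ & $v^*-u$, $(\Phi,\phi_1)$, and $\Theta^{-1}(a_ic)$\\
$g$, $F$ & $1-e^{-s}$ and $e^{-s}-1+s$\\
\hline
\end{tabular}

\end{document}
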